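\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\br}{\mathbf r}
\newcommand{\bx}{\mathbf x}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
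\newcommand{\sQ}{\mathsf Q}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Codimensions add in Schmidt's conjecture for curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the orbits of a point of a nondegenerate analytic curve under countably many weighted diagonal flows can be given arbitrary ergodic statistics, provided that the entropy deficits of these statistics have sum less than $1$. Such points form a set of dimension at least $1$ minus this sum, with equality when no weight is a permutation of another. This is a sharp quantitative form of Schmidt's conjecture and of Davenport's problem, valid in every dimension. Up to an arbitrarily small error, finitely many statistics can also be realized by weighted inhomogeneous badly approximable points.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the interaction between different weights in Diophantine approximation on curves. A \emph{weight} in $\R^n$ is a vector $\br=(r_1,\dots,r_n)$ with $r_i>0$ and $\sum r_i=1$. Writing $|\cdot|_\Z$ for the distance to $\Z$, put
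\[
\Bad^c(\br):=\Big\{\bx\in\R^n:\liminf_{q\to\infty}\,q\max_i|qx_i|_\Z^{1/r_i}\ge c\Big\},\qquad \Bad(\br):=\bigcup_{c>0}\Bad^c(\br).
\]

Schmidt \cite{Sc} conjectured that $\Bad(1/3,2/3)$ meets $\Bad(2/3,1/3)$, and noted that an empty intersection would imply Littlewood's conjecture. Davenport \cite{Dav} had earlier asked for badly approximable points on curves. Both problems were solved in the plane in \cite{BPV,BV}, and in all dimensions in \cite{Ber,LYang}. Beresnevich, Nesharim and Yang \cite{BNY} then showed that $\Bad(\br)$ is absolute winning, in the sense of \cite{McM}, on nondegenerate analytic curves. Datta and Shao extended this to the inhomogeneous sets $\Bad_{\boldsymbol\theta}(\br)$ with Lipschitz shift \cite{DS}, and recently treated analytic manifolds \cite{DS2}. For matrices, see \cite{CWu}.

By these theorems, an additional weight costs no dimension as long as its constant $c$ is free. They do not say what it costs to prescribe the quality of approximation. For a single weight, small $c$ and no curve, this cost is estimated in \cite{KMi,Si}. For expansions in two independent integer bases, Shmerkin \cite{Shm} and Wu \cite{MWu} proved Furstenberg's conjecture that the codimension of an intersection is at least the sum of the codimensions, unless the dimension is zero. We show that each weight has an exact cost on a curve, and that these costs add.

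On the space $\SL_{n+1}(\R)/\SL_{n+1}(\Z)$ of unimodular lattices consider
\[
a_\br(t):=\operatorname{diag}(Q,Q^{-r_1},\dots,Q^{-r_n}),\quad Q=e^{t/(1+\max r_i)},\qquad u(\bx):=\begin{pmatrix}1&\bx\\0&\mathrm I_n\end{pmatrix}.
\]
The \emph{deficit} of an $a_\br$-invariant probability measure $\mu$ is
\[
\delta(\mu):=h(\mathrm{Haar})-h(\mu)\ge0,
\]
where $h$ is the entropy of $a_\br(1)$. The \emph{empirical measures} of $\bx$ are the uniform measures on the segments $\{a_\br(t)u(\bx)\Z^{n+1}:0\le t\le T\}$. We call $\bx$ \emph{$\mu$-generic for $\br$} if they converge to $\mu$.

Let $I\subset\R$ be an open interval. By a \emph{pair} $(\varphi,\br)$ we mean a weight in $\R^n$, $n\ge1$, and an analytic map $\varphi:I\to\R^n$ which is nondegenerate, that is, whose image lies in no affine hyperplane. Two pairs $(\varphi,\br)$, $(\varphi',\br')$ are \emph{independent} if $\varphi=\varphi'$ and $\br\ne\br'$, or if their dimensions differ, or if no projective transformation takes $\varphi(x)$ to $\varphi'(x)$ for all $x$. We use the convention $\dim\emptyset=0$.

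\begin{theorem}\label{main}
Let $(\varphi_j,\br_j)$ be finitely or countably many pairwise independent pairs, of dimensions $n_j$, and let $\mu_j$ be an ergodic $a_{\br_j}$-invariant probability measure. Let $\mathbf G$ be the set of $x\in I$ such that $\varphi_j(x)$ is $\mu_j$-generic for $\br_j$, for every $j$.
\begin{enumerate}
\item We have $\dim_H\mathbf G\ge1-\sum_j\delta(\mu_j)$.
\item Suppose that no $\br_j$ is a permutation of another, and that for each $j$ either $\delta(\mu_j)\le1$ or $n_j+1$ is prime. Then the Hausdorff and packing dimensions satisfy
\[
\dim_H\mathbf G=\dim_P\mathbf G=\max\Big\{0,\,1-\sum_j\delta(\mu_j)\Big\}.
\]
\end{enumerate}
\end{theorem}

The construction is compatible with winning strategies.

\begin{theorem}\label{win}
In Theorem~\ref{main}, suppose that there are finitely many pairs. Let $S\subset I$ be absolute winning, and let $\mathcal U_j$ be a neighbourhood of $\mu_j$. The set of $x\in S$ such that, for every $j$, the empirical measures of $\varphi_j(x)$ for $\br_j$ eventually lie in $\mathcal U_j$ has Hausdorff dimension at least $1-\sum_j\delta(\mu_j)$.
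\end{theorem}

By \cite[Theorem 1.1]{DS} one may take $S=\bigcap_j\varphi_j^{-1}(\Bad_{\boldsymbol\theta_j}(\br_j))$, for any Lipschitz shifts $\boldsymbol\theta_j$.

Here is a consequence in classical terms. Let $\Bad^c_{\rm av}(\br)\supset\Bad^c(\br)$ be the set of $\bx$ such that, for each $c'<c$, the system
\[
0<q<c'Q,\qquad|qx_i|_\Z<Q^{-r_i}\quad(1\le i\le n)
\]
has an integer solution only for a set of $Q$ of logarithmic density zero. Let $K_c$ be the compact set of lattices whose dual has no nonzero point in $(-c,c)\times(-1,1)^n$. Let $\delta_\br(c)\in[0,\infty]$ be the infimum of the deficits of the $a_\br$-invariant probability measures on $K_c$.

\begin{corollary}\label{cor}
For pairs as in Theorem~\ref{main} and arbitrary constants $c_j>0$,
\[
\dim_H\bigcap_j\varphi_j^{-1}\big(\Bad^{c_j}_{\rm av}(\br_j)\big)\ge\max\Big\{0,\,1-\sum_j\delta_{\br_j}(c_j)\Big\}.
\]
Equality holds if every $n_j+1$ is prime and no weight is a permutation of another. In that case the right side also bounds $\dim_P\bigcap_j\varphi_j^{-1}(\Bad^{c_j}(\br_j))$ from above.
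\end{corollary}

\subsection*{Remarks}
\begin{enumerate}
\item The results hold on every curve, and the answer does not depend on the curve. The deficits and the constants $c_j$ need not be small.
\item The lower bounds apply to Schmidt's weights $(1/3,2/3)$ and $(2/3,1/3)$. The full formula applies, for instance, to the curves $(x,\dots,x^n)$ for all $n\ge1$ at once, if the deficits are at most $1$.
\item We do not prove the upper bound for permuted weights, nor a lower bound for $\Bad^c(\br)$ itself. See \S\ref{final}.
\end{enumerate}

The proof has two parts. At small scales the curve is an orbit of a one-parameter unipotent group $U$. We first show that, barring algebraic obstructions, an ergodic measure $\nu$ has entropy $\max\{0,1-\delta(\nu)\}$ along $U$. This adapts the convolution argument behind Hochman's inverse theorem \cite{Hoc}, the linearization of \cite{BHR}, the local entropy averages of \cite{HS} and the framework of \cite{LY}. Independence is replaced by a chain of resamplings, as in the asymmetric Balog--Szemer\'edi--Gowers theorem \cite{TV}; compare \cite{Shm,JR}. Primality plays the same role as in \cite{EKL}. This part gives the upper bound.

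For the lower bound we build a random Cantor set which follows the prescribed statistics when it can, and branches freely when it cannot. Failures are rare for Haar measure, but a given curve could conceivably meet them all the time. We show that frequent failures would produce an invariant measure violating the entropy formula. Nondegeneracy of the curve removes the algebraic obstructions for that measure, in every dimension.

\section{Preliminaries}

The letters $C$ and $c$ denote large and small positive constants. \emph{Bounded} means contained in a compact set independent of the asymptotic parameters. We write $H$ and $I(\cdot\,;\cdot)$ for Shannon entropy and mutual information. If $\PP$ has relative entropy $D$ with respect to $\PP'$, then every event $A$ satisfies
\begin{equation}\label{KL}
\PP(A)\log(1/\PP'(A))\le D+\log2.
\end{equation}

A function $f$ is \emph{$(C,\alpha)$-good} for a measure $\rho$ if $\rho\{x\in B:|f(x)|<\eps\sup_{B\cap\supp\rho}|f|\}\le C\eps^\alpha\rho(B)$ for all $\eps>0$ and all balls $B$ centred in $\supp\rho$. We use quantitative nondivergence in the following form; see also \cite{KLW}.

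\begin{theorem}[{\cite[Theorem 2.2]{Kle}}]\label{QND}
Let $B$ be a Euclidean ball centred in $\supp\rho$, with $\rho$ doubling on $3^mB$. Let $g:3^mB\to\SL_m(\R)$ be continuous, and let $0<\eps\le\sigma\le1$. Suppose that for every primitive $\Delta\subset\Z^m$ the covolume of $g(x)\Delta$ is $(C,\alpha)$-good for $\rho$ on $3^mB$, with supremum at least $\sigma^{\operatorname{rank}\Delta}$ on $B\cap\supp\rho$. Then
\[
\rho\{x\in B:g(x)\Z^m\text{ has a nonzero vector shorter than }\eps\}\ll(\eps/\sigma)^\alpha\rho(B).
\]
The constant depends only on $C$, the doubling constant and the dimensions.
\end{theorem}

\subsection{Notations and auxiliary results}
Fix $k$ independent pairs, and put $d_j=n_j+1$,
\[
G=\prod_{j\le k}\SL_{d_j}(\R),\quad\Gamma=\prod_{j\le k}\SL_{d_j}(\Z),\quad X=G/\Gamma,\quad a_t=(a_{\br_j}(t))_j,\quad u_x=(u(\varphi_j(x)))_j.
\]
Let $m_X$ be the Haar probability measure. Let $\hgt(z)$ be the largest reciprocal length of a nonzero vector in the lattices $z_j$. The first basis vector of $\R^{d_j}$ is $e_0$. Representations of $G$ on $\R^m$ are taken so that $\Gamma$ preserves $\Z^m$.

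Write $\mathfrak g=\bigoplus\mathfrak g_\lambda$, where $\Ad(a_t)=e^{\lambda t}$ on $\mathfrak g_\lambda$. The largest exponent is $1$. Let $\lambda_0$ be the least positive one. Let $W$ and $W^-$ be the unipotent groups given by $\lambda>0$ and $\lambda<0$, and let $\sQ$ be the parabolic group given by $\lambda\le0$. A connected subgroup $V\subset W$ normalized by $a_t$ is called \emph{graded}, and $\chi(V)$ is the sum of its exponents. Thus $\delta(\nu):=\chi(W)-h(\nu)$ extends the deficit to measures on $X$.

Let $\Theta$ be the set of $\theta\in\mathfrak g_1$ with all $k$ components nonzero. Put $u_\theta(s)=\exp(s\theta)$ and $U_\theta=u_\theta(\R)$. This group is central in $W$. Let $\theta(x)$ be the $\mathfrak g_1$-component of the derivative of $u_x$. Then $\theta(x)\in\Theta$ outside a discrete set of \emph{exceptional} $x$, and for bounded $s$
\begin{equation}\label{tangent}
a_tu_{x+se^{-t}}=(1+O(e^{-ct}))\,u_{\theta(x)}(s)\,a_tu_x.
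\end{equation}

\begin{theorem}[{\cite[\S2]{KMi}, \cite{KM}}]\label{EEP}
There are $c>0$ and $l\in\N$ with the following property. For smooth $f$ supported in the unit ball of $W$, $F\in C_c^\infty(X)$ and $t\ge C\log(2+\hgt(z))$,
\[
\int_W f(w)F(a_twz)\,dw=\int f\int F\,dm_X+O(e^{-ct}\|f\|_{C^l}\|F\|_{C^l}).
\]
\end{theorem}

\emph{Cells.} In $W$, in a graded subgroup, or in a graded quotient, let $B_0$ be the exponential of the unit ball and let $B_t=a_{-t}B_0a_t$. Using maximal separated sets, fix nested partitions into \emph{cells of level $t$}, $t=0,1,\dots$, such that each cell lies in $B_{t-C}w$ for any of its points $w$, and each $B_tw$ meets $O(1)$ cells. Mark a point in each cell. We write $[w]_t$ for the cell of level $\lfloor t\rfloor$ containing $w$.

\emph{Holonomy.} Let $g\in G$ be within a small distance $\sigma$ of $1$. For bounded $\xi\in W$ there are unique $\Phi(\xi)\in W$ and $q\in\sQ$ with $\Phi(\xi)g=q\xi$, and $q=1+O(\sigma)$. Since $\Phi(\xi')\Phi(\xi)^{-1}=q'\xi'\xi^{-1}q^{-1}$, for $t\ge0$ we have
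\begin{equation}\label{hol}
a_t\Phi(\xi')\Phi(\xi)^{-1}a_{-t}=a_t\xi'\xi^{-1}a_{-t}+O(\sigma)
\end{equation}
whenever either side is bounded.

\emph{Leafwise entropy.} We use the following facts from \cite[\S\S6--7]{EL}. An invariant probability measure $\nu$ has leafwise measures $\nu_z^V$ on each graded $V$, and they agree with those of its ergodic components. The limit of $-t^{-1}\log\nu_z^V(B_t)$ exists almost everywhere and is invariant. Its mean $h(\nu,V)$ lies in $[0,\chi(V)]$, and $h(\nu,W)=h(\nu)$.

A \emph{$V$-sample} consists of $z$ with law $\nu$, an independent uniform $w\in B_0\subset V$, and $y=w^{-1}z$. Given $y$, the law of $w$ is the leafwise measure restricted to the plaque $B_0y$. Indeed, these plaques lie in orbits of the diagonal action on $X\times V$, for which $\nu\times\mathrm{Haar}$ has the same leafwise measures as $\nu$. Hence, for ergodic $\nu$ and graded $V'\subset V$,
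\begin{equation}\label{SMB}
-t^{-1}\log\PP([w]_t\mid y,V'w)\to h(\nu,V')\quad\text{in probability and in mean}.
\end{equation}
Balls can be replaced by cells here because of the bounded overlaps.

Consider bounded subsets of $W$ depending on $T\to\infty$. We call them \emph{$V$-flat} if, for every $\eps>0$ and all but $o(T)$ integers $t\le T$, the element $a_tw'w^{-1}a_{-t}$ is within $\eps$ of $V$ whenever $w,w'$ lie in the same set and $[w]_t=[w']_t$. If $V$ is normal, then bounded parts of the \emph{tubes} $B_{T-C}Vw$ are $V$-flat.

\begin{lemma}\label{VP}
Let $T\to\infty$ along a sequence. For each $T$ let $\iota$ be a random index, let $z_\iota\in X$, and let $w$ be a random point of a set $A_\iota$, these sets being $V$-flat. If the laws of $a_twz_\iota$, averaged over $t\in[0,T]$, converge to a probability measure $\nu$, then $H([w]_T\mid\iota)\le(h(\nu,V)+o(1))T$.
\end{lemma}

\begin{proof}
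Fix $m$, let $t$ be uniform in $[0,T]$, and put $\cF=(\iota,t,[w]_t)$. Then
\[
H([w]_T\mid\iota)=(T/m)H([w]_{t+m}\mid\cF)+O(m).
\]
Choose $w^\circ\in A_\iota\cap[w]_t$ depending only on $\cF$. By flatness, $a_tw(w^\circ)^{-1}a_{-t}$ differs from a bounded $v'\in V$ by an error tending to zero in probability. Let $v\in B_0\subset V$ be uniform and independent. The variable $v^{-1}v'$ has bounded support and bounded conditional density, so $I(v';v^{-1}v'\mid\cF)=O(1)$. Together with $\cF$ it determines $y_T=v^{-1}v'a_tw^\circ z_\iota$. For large $T$ we get
\[
H([w]_{t+m}\mid\cF)\le H([v']_m\mid\cF,v^{-1}v')+O(1)\le H([v]_m\mid y_T)+O(1),
\]
with constants independent of $m$. The pair $([v]_m,y_T)$ converges in law to that of a $V$-sample. The conditional entropy of a finite-valued variable is upper semicontinuous. Letting $T\to\infty$ and then $m\to\infty$ proves the lemma.
\end{proof}

In particular, let $\nu$ be ergodic and let the sets $A_T$ be $V$-flat. If the empirical measures on $[0,T]$ of the points of $A_Tz_T$ tend uniformly to $\nu$, then
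\begin{equation}\label{count}
A_T\text{ meets at most }e^{(h(\nu,V)+o(1))T}\text{ cells of level }T.
\end{equation}
By the ergodic theorem there are sets of \emph{$T$-typical} points, of $\nu$-measure tending to $1$, with the following property. For each $\eps>0$, their empirical measures on all subintervals of $[0,T]$ of length at least $\eps T$ tend uniformly to $\nu$. This property survives multiplication by elements of $\sQ$ tending to $1$.

The group in the next lemma appears in \cite{EK}.

\begin{lemma}\label{NC}
Let $\nu$ be ergodic, and take a $W$-sample. There is a graded group $P=P(\nu)$ which carries almost every $\nu_z^W$ and has the following property. Put $\|f\|_s=\sup_{p\in P\cap B_s}|f(pw)|$. For each bound on the degree there are $c>0$ and events $\mathcal E_{s,T}$, whose probability tends to $1$ as $T\to\infty$ uniformly in $s$, such that all polynomials $f$ on $W$ satisfy
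\[
\PP\big(\mathcal E_{s,T}\cap\{|f(w)|<e^{-T}\|f\|_s\}\ \big|\ y,[w]_s\big)\le e^{-cT}.
\]
\end{lemma}

\begin{proof}
Consider the least dimension of an irreducible algebraic set charged by $\nu_z^W$, for $z$ in a set of positive measure. Two distinct such sets meet in a null set. By ergodicity, for almost every $z$ exactly one of them, $S_z$, contains $1$. We have $S_{a_tz}=a_tS_za_{-t}$. A recurrent point of a positive diagonal flow on a Grassmannian is fixed. Applied to the ideal of $S_z$ in each degree, this shows that $S_z$ is normalized by $a_t$, hence equal to a constant set $P$. For almost every $p\in P$, uniqueness gives $Pp=P$. Such $p$ are Zariski dense in $P$, so $P$ is a group. The ratio $\nu_z^W(P\cap B_t)/\nu_z^W(B_t)$ tends to $1$ in probability by the density theorem, and its law does not depend on $t$. So $P$ carries $\nu_z^W$.

Let $\eta$ be small. Proper algebraic subsets of $P$ are null. By compactness there is $\sigma>0$ such that, on a set of $z$ of measure above $3/4$,
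\[
\nu_z^W\big(B_{-2C}\cap\{|f|<\sigma\sup\nolimits_{P\cap B_0}|f|\}\big)\le\eta\,\nu_z^W(B_1)\quad\text{for all }f.
\]
Call the level $t$ \emph{good} at $w$ if the orbit of $wy$ visits this set during $[t,t+1]$. To a cell of level $t$ with marked point $w^\circ$ assign as its weight the leafwise mass of $B_{t-C}w^\circ$.

For $s\le t\le s+cT$ we have $\|f\|_t\ge e^{-T/2}\|f\|_s$. Fix $m$ large in terms of $\sigma$. In a cell of level $t$, consider the cells of level $t+m$ meeting $\{|f|<e^{-T}\|f\|_s\}$ on $Pw$. Their total weight is at most $C'$ times the weight of the parent. It is at most $C'\eta$ times that weight if $t$ is good at some point of the parent. Here $C'$ is independent of $\eta$ and $m$, so we may assume $C'\sqrt\eta<1/2$.

With probability tending to $1$, at least half of the levels in some residue class modulo $m$ in $[s,s+cT]$ are good. Summing over the $m$ classes, such points of the sublevel set have mass at most $e^{-c'T}$ times the weight of $[w]_s$. By bounded overlap and Markov's inequality, that weight is at most $e^{c'T/2}\PP([w]_s\mid y)$ with probability tending to $1$.
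\end{proof}

\begin{lemma}\label{Lie}
Let $\mathfrak h$ be a proper subalgebra of $\mathfrak g$, or of $\mathfrak g_{\mathbb C}$, containing the generator of $a_t$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $\mathfrak h$ preserves a nonzero proper subspace $E$ of the standard representation of some factor.
\item[(b)] For some $i\ne j$ there is an invertible $J$ with $Y_jJ=JY_i$ for all $Y\in\mathfrak h$. In particular, $\br_i$ is a permutation of $\br_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Comparing exponents, the projection of $\mathfrak h$ to a factor is the sum of a part $\mathfrak r$ in the first row, a part $\mathfrak c$ in the first column, and a block diagonal part. It preserves $\langle e_0\rangle+\mathfrak ce_0$ and $e_0^\perp\cap\ker\mathfrak r$. So if (a) fails, then $\mathfrak r$ and $\mathfrak c$ are full and every projection is onto. By Goursat's lemma, $\mathfrak h$ then projects to the graph of an isomorphism between two factors. The generator has only one positive eigenvalue in each factor, so this isomorphism is a conjugation.
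\end{proof}

For one factor the next lemma is due to Shah \cite{Shah}. We follow the method of \cite{PYang}.

\begin{lemma}\label{grow}
Let $v$ be a vector in a finite-dimensional representation of $G$. If $a_tu_xv$ stays bounded as $t\to\infty$ for every $x$ in an interval, then $G$ fixes $v$.
\end{lemma}

\begin{proof}
Work over $\mathbb C$, and call such vectors \emph{slow}. Let $0\ne v'\in\bigwedge^i\mathbb C^{d_j}$ with $0<i<d_j$. The coordinates of $u_xv'$ involving $e_0$ are affine functions of $\varphi_j(x)$, not all zero, and they have positive exponents. So no tensor product of such vectors is slow.

Suppose that the orbit of $v$ is not closed. An equivariant polynomial map vanishing exactly on its boundary takes $v$ to a slow vector $v''\ne0$ whose orbit closure contains $0$. Kempf's theorem \cite{Kem} gives a parabolic subgroup and a nontrivial dominant character of it with the following property. For each maximal torus of the parabolic, the character is a positive multiple of a point in the convex hull of the weights of $v''$. Choose such a torus inside $u_x^{-1}\sQ u_x$. It contains a conjugate of $u_x^{-1}a_tu_x$ by an element of $u_x^{-1}\sQ u_x$, and this conjugate keeps the same vectors bounded. All weights of $v''$ are nonpositive on it, hence so is the character. The corresponding highest weight vector is therefore slow, contrary to the first paragraph.

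So the orbit is closed, and it contains $v_0=\lim a_tu_{x_0}v$. Write $v=g_0v_0$. The stabilizer of $v_0$ contains $a_t$, and it is reductive by Matsushima's criterion. If its Lie algebra $\mathfrak h$ kills a vector $v'$ in any representation, then $g_0v'$ is slow. Suppose that $\mathfrak h$ is proper. In case (a) of Lemma~\ref{Lie}, it kills the tensor product of the Pl\"ucker vectors of $E$ and of an invariant complement, which is impossible.

In case (b) we obtain a slow invertible matrix $J$. The first row of $u(\varphi_j(x))Ju(\varphi_i(x))^{-1}$ must vanish off the diagonal, so $(1,\varphi_j(x))J$ is proportional to $(1,\varphi_i(x))$. By nondegeneracy this determines $J$ up to a scalar, so we may take $J$ real. Independence gives $\varphi_i=\varphi_j$, and then $J$ is scalar. Slowness now forces $\br_i=\br_j$, a contradiction.
\end{proof}

\section{Proof of the main theorem}

\subsection{Entropy along the curve}
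A \emph{top subspace} of $\R^{d_j}$ is a nonzero proper subspace spanned by the eigenvectors of $a_1$ with eigenvalues above some threshold.

\begin{definition}\label{reg}
An ergodic measure $\nu$ is \emph{regular} if $P(\nu)=W$ and there is $q$ with the following property. For every top subspace $E\subset\R^{d_j}$, with $\nu$-probability tending to $1$ as $N\to\infty$, the point $g\Gamma$ satisfies
\begin{equation}\label{sep}
\dist(\gamma g_j^{-1}E,g_j^{-1}E)\ge e^{-qN}\quad\text{for all noncentral }\gamma\in\SL_{d_j}(\Z),\ \|\gamma\|\le e^N.
\end{equation}
Here $g$ is taken in a fixed fundamental domain.
\end{definition}

\begin{proposition}\label{formula}
If $\nu$ is regular and $\theta\in\Theta$, then $h(\nu,U_\theta)=\max\{0,1-\delta(\nu)\}$. The same holds for the inverse flow.
\end{proposition}

The proof is the same for both directions of time, and it occupies this subsection. Put $U=U_\theta$. The ball $B_0$ is covered by $O(e^{(\chi(W)-1)T})$ tubes around cosets of $U$. So \eqref{SMB} and \eqref{count} give $h(\nu,U)\ge1-\delta(\nu)$.

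Assume that $h(\nu,U)>0$. Let $V\supset U$ be maximal among graded normal subgroups of $W$ with $\chi(V)-h(\nu,V)\le1-h(\nu,U)$. We must show that $V=W$, so suppose not. Let $\pi:W\to\bar W=W/V$ be the projection, let $Z=\exp\mathfrak z$ be the centre of $\bar W$, and put $h_V=h(\nu,V)$. By maximality, every eigenvector $\vartheta\in\mathfrak z$, of exponent $\lambda$, satisfies
\begin{equation}\label{maxV}
h(\nu,V_\vartheta)<h_V+\lambda,\qquad V_\vartheta:=\pi^{-1}\exp(\R\vartheta).
\end{equation}

Take a $W$-sample and put $\bar w=\pi(w)$. Refine the cells of $W$ so that $[w]_t$ determines $[\bar w]_t$. A \emph{segment of level $t$} is a path $\exp(s\Ad(a_{-t})\vartheta)b$, $0\le s\le1$, where $\vartheta\in\mathfrak z$ is a unit vector and $b\in\bar W$. Fix a large constant $C_0$. A set $\Pi\subset\bar W$ is \emph{$(t,m)$-thin} if every segment of level $t$ spends time at most $1/100$ in $B_{t+m-C_0}\Pi$.

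\begin{lemma}\label{thin}
\textup{(a)} $I([w]_s;[\bar w]_{s+\ell}\mid y,[\bar w]_s)=o(s+\ell)$ as $\ell\to\infty$.

\textup{(b)} For large $m$ there are $(t,m)$-thin sets $\Pi_t$, $t\in m\N$, depending only on $y$, such that the upper Ces\`aro limit over $t$ of $\PP(\bar w\notin\Pi_t)$ tends to $0$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Put $D(s)=H([w]_s\mid y,[\bar w]_s)$ and $R(s,\ell)=H([w]_{s+\ell}\mid y,[w]_s,[\bar w]_{s+\ell})$. The point $a_sz$ is $\ell$-typical with probability $1-o(1)$. So \eqref{count} gives $R(s,\ell)\le(h_V+o(1))\ell$, uniformly in $s$. With \eqref{SMB} it follows that $D(s)=(h_V+o(1))s$. By the chain rule, the information in (a) equals $D(s)-D(s+\ell)+R(s,\ell)$. This proves (a). It also shows that, on average over $s\in m\N$, we have $R(s,m)\ge h_Vm$ and the information for $\ell=m$ is $o(m)$.

We claim that there is $\eta>0$ with the following property. For large $m$, any $z'\in X$ and any segment of level $0$ with direction $\vartheta$, the set
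\[
A=\{w'\text{ bounded}:w'z'\text{ is $m$-typical},\ \pi(w')\in B_m\cdot\text{segment}\}
\]
meets at most $|\Ad(a_m)\vartheta|e^{(h_V-4\eta)m}$ cells of level $m$. Otherwise take counterexamples with $\eta\to0$ and $m\to\infty$. Split $[0,m]$ into the intervals $I_\lambda$ on which $e^{\lambda t}\vartheta_\lambda$ is the largest component of $\Ad(a_t)\vartheta$. Then $\sum\lambda|I_\lambda|=\log|\Ad(a_m)\vartheta|+O(1)$. We may assume that $|I_\lambda|/m$ converges and that $\vartheta_\lambda/|\vartheta_\lambda|\to\vartheta'_\lambda$. On each $I_\lambda$ of length comparable to $m$, the rescaled pieces of $A$ are $V_{\vartheta'_\lambda}$-flat. By \eqref{count}, $A$ meets at most $\exp(\sum|I_\lambda|h(\nu,V_{\vartheta'_\lambda})+o(m))$ cells. In view of \eqref{maxV}, this is a contradiction. We may assume that $2\eta<h_V$.

Let $\alpha$ be a cell of level $t$ in $W$. A cell of level $t+m$ in $\bar W$ is \emph{heavy for $\alpha$} if at least $e^{(h_V-2\eta)m}$ subcells of $\alpha$ above it contain a point $w'$ with $a_tw'y$ $m$-typical. That number of subcells never exceeds $e^{(h_V+o(1))m}$, while $R(t,m)\ge h_Vm$ on average. Hence $[\bar w]_{t+m}$ is heavy for $[w]_t$ with average probability $1-o(1)$.

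Let $\Pi_t$ be the union of the cells of level $t+m$ which are heavy for $[w]_t$ with probability above $e^{-\eta m}$, conditionally on $y$ and on $[\bar w]_t$ being their parent. By the claim and Markov's inequality, a segment of level $t$ passes near $O(|\Ad(a_m)\vartheta|e^{-\eta m})$ of them. It spends time $O(|\Ad(a_m)\vartheta|^{-1})$ near each. So $\Pi_t$ is thin for large $m$.

Finally, consider the event that $[\bar w]_{t+m}$ is heavy for $[w]_t$ but lies outside $\Pi_t$. It would have probability at most $e^{-\eta m}$ if the two cells were independent given $(y,[\bar w]_t)$. Their average information is $o(m)$, so by \eqref{KL} its average probability is $o(1)$.
\end{proof}

In the other direction, a long sum of almost independent variables cannot stay in thin sets.

\begin{lemma}\label{sum}
For each $\kappa>0$ there is $\kappa'>0$ such that, for every large $m$, there is an even $p$ for which the following holds as $\ell\to\infty$. Let $\cF$ be a $\sigma$-algebra, and let $\Pi_t$ be $\cF$-measurable $(t,m)$-thin sets. Let $b_0\in\bar W$ be random. Let $\zeta_1,\dots,\zeta_p\in Z$ be bounded random variables, with the same law given $\cF$, such that
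\[
H([\zeta_i]_\ell\mid\cF)\ge\kappa\ell,\qquad I([\zeta_i]_\ell;\,b_0,[\zeta_1]_\ell,\dots,[\zeta_{i-1}]_\ell\mid\cF)=o(\ell).
\]
Suppose that $b\in B_{\ell-O(1)}\zeta_1^{-1}\zeta_2\cdots\zeta_{p-1}^{-1}\zeta_p\,b_0$ with probability $1-o(1)$. Then the average of $\PP(b\notin\Pi_t)$ over $t\in m\N$, $t<\ell$, is at least $\kappa'-o(1)$.
\end{lemma}

\begin{proof}
Identify $Z$ with $\mathfrak z$, and put $t'=t+m$. In this proof $c$ depends on $\kappa$ but not on $m$ or $p$. Call the cell $[\zeta_i]_{t'}$ \emph{spread} if two independent samples of $\zeta_i$, given this cell and $\cF$, have difference outside $B_{t'+m}$ with probability at least $c$. A cell which is not spread contributes $O(cm+1)$ to $H([\zeta_i]_{t'+m}\mid[\zeta_i]_{t'},\cF)$, and any cell contributes $O(m)$. So for a proportion $c$ of the $t$, the cell is spread with probability at least $2c$. For such $t$, with probability at least $c$, at least $cp$ of the $p$ cells are spread.

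Condition on $\cF$, $b_0$ and all $[\zeta_i]_{t'}$, in this event. Suppose first that the $\zeta_i$ are replaced by independent variables, each with its law given $(\cF,[\zeta_i]_{t'})$. Realize each by tossing a fair coin between two independent samples. Rescale by $a_{t'}$. With probability at least $9/10$, a fixed proportion of the $p$ differences of samples have norm between $e^{-m}$ and $C$. Take $p'$ large in terms of $m$, and $p$ large in terms of $p'$. Then $p'$ of these differences, taken with their signs, lie within $1/p'$ of one of them, say $v$.

Conditionally on everything except these $p'$ coins, the rescaled product equals $\exp(Sv+O(1))b'$, where $b'$ is fixed and $S$ is binomial with $p'$ trials. A segment of level $t$ corresponds to a range of $S$ of length between $1$ and $e^{2m}$. The binomial law is almost constant on such ranges, outside a set of small mass. By thinness, the product avoids $B_{t'-C}\Pi_t$ with probability at least $1/2$ overall. Here $C_0$ is chosen to absorb the $O(1)$ errors, which do not depend on $m$.

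It remains to compare with the true law. The function
\[
\Sigma(s)=\sum_iH([\zeta_i]_s\mid\cF)-H([\zeta_1]_s,\dots,[\zeta_p]_s\mid\cF,b_0)
\]
is nonnegative and nondecreasing, and $\Sigma(\ell)=o(\ell)$. Fix $m'$ large in terms of $p$. The mean relative entropy of the true conditional law of the cells $[\zeta_i]_{t'+m'}$, with respect to the independent one, is $\Sigma(t'+m')-\Sigma(t')$. This tends to $0$ on average over $t$. By Pinsker's inequality the two laws can then be coupled so that the rescaled products differ by at most $1$, with probability $1-o(1)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{formula}]
We use Lemma~\ref{sum} to contradict Lemma~\ref{thin}(b).

\emph{Step 1: a top subspace.} For $Y\in\mathfrak g$ and $\omega\in W$, let $f_Y(\omega)$ be the image in $\operatorname{Lie}\bar W$ of the part of $\Ad(\omega)Y$ with positive exponents. Let $\|f_Y\|$ be the supremum of this polynomial on a large ball. Choose $0\ne Y^-\in\operatorname{Lie}W^-$ orthogonal to $\operatorname{Lie}V$ for the trace form. Choose a top subspace $E\subset\R^{d_j}$ not preserved by $Y^-_j$. Let $v\in E$, and let $\phi$ be a functional vanishing on $E$. For $\omega=1+s\,v\otimes\phi$, the coefficient of $s^2$ in $\operatorname{tr}(Y^-\Ad(\omega)Y)$ is $-\phi(Y_j^-v)\phi(Y_jv)$. This trace is a linear function of $f_Y(\omega)$, and $\phi(Y_j^-v)$ is a nonzero polynomial. So for bounded $Y$,
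\begin{equation}\label{fY}
\dist(e^{Y_j}E,E)\ll\|f_Y\|.
\end{equation}

\emph{Step 2: groups of cells.} Fix a small $\eps>0$ and a large compact $\Omega\subset G$, and let $N\to\infty$. Let $\alpha=[w]_N$, with marked point $w_\alpha$. Choose $w_*\in W$ above the marked point of the level $N$ cell of $Uw_\alpha$ in $W/U$. Then $a_Nw_\alpha w_*^{-1}a_{-N}=e_\alpha v_\alpha$, with $e_\alpha$ bounded and $v_\alpha\in U$.

Outside an event of probability $\eps$, the following hold: $y=g_y\Gamma$ with $g_y\in\Omega$; the point $a_Nw_\alpha y$ has a lift $e_\alpha g_\alpha\in\Omega$; $\PP(\alpha\mid y)\ge e^{-CN}$; and $g_y$ satisfies \eqref{sep} with $CN$ in place of $N$. For the last condition note that $W$ preserves $E$, and that changing the bounded lift only requires a larger $q$. Then
\begin{gather*}
g_\alpha=v_\alpha a_Nw_*g_y\gamma_\alpha,\quad\gamma_\alpha\in\Gamma,\quad\|\gamma_\alpha\|\le e^{O(N)},\\
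a_Nz=\omega g_\alpha\Gamma,\quad\omega:=a_Nww_\alpha^{-1}a_{-N}e_\alpha,\quad\pi(\omega)=\pi(a_Nww_*^{-1}a_{-N}).
\end{gather*}
Given $y$ and $w_*$, the $j$th component of $\gamma_\alpha$, up to sign, determines $v_\alpha$ up to a bounded error. So it determines $\alpha$ up to $O(1)$ choices.

Sort the cells $\alpha$ into classes according to $y$, $w_*$, $\lfloor\log\PP(\alpha\mid y)\rfloor$ and the position of $g_\alpha$ to precision $e^{-\eps N}$. Split each class into $O(1)$ parts in which those $j$th components are distinct up to sign. In the excluded event let $\alpha$ form a class by itself, with $w_*=w_\alpha$, $e_\alpha=1$ and any lift $g_\alpha$. By \eqref{SMB},
\[
H(\alpha\mid\text{class})\ge(h(\nu,U)-O(\eps))N\gg N.
\]
Let $\eps'$ be much smaller than $\eps$. Cut each class with more than $e^{\eps'N}$ cells into \emph{groups} of size between $e^{\eps'N}$ and $2e^{\eps'N}$. The other classes are also called groups. Let $\cG$ record $y$ and the group of $\alpha$. Classes have at most $e^{CN}$ cells, and the law of $\alpha$ in a group is uniform up to a factor $e$. Hence
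\begin{equation}\label{Halpha}
H(\alpha\mid\cG)\gg\eps'N.
\end{equation}

Fix an element $g_*$ among the $g_\alpha$ of each group. Define $\Phi_\alpha(\xi)\in W$ by $\Phi_\alpha(\xi)g_\alpha\in\sQ\xi g_*$, and define the random variable $\xi$ by $\omega=\Phi_\alpha(\xi)$. The point $\xi g_*\Gamma$ differs from $a_Nz$ by an element of $\sQ$ tending to $1$. So for $T\asymp N$, \eqref{count} gives $H([\xi]_T\mid\cG)\le h(\nu)T+o(N)$. By \eqref{hol} and \eqref{SMB}, $H([\xi]_T\mid y,\alpha)=h(\nu)T+o(N)$. Therefore
\begin{equation}\label{indep}
I(\alpha;[\xi]_T\mid\cG)=o(N).
\end{equation}

\emph{Step 3: changing the cell.} For $\alpha'\ne\alpha$ in the group, put $\Delta=\pi(\Phi_{\alpha'}(\xi)\omega^{-1})$. We claim that with probability $1-o(1)$, for all such $\alpha'$ and all $t\ge\eps N$,
\begin{equation}\label{central}
\text{if }a_t\Delta a_{-t}\text{ is bounded, then }t\le CN\text{ and }\dist(a_t\Delta a_{-t},Z)\ll e^{-\lambda_0\eps N/2}.
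\end{equation}

Write $g_{\alpha'}=e^Yg_\alpha$ with $|Y|\ll e^{-\eps N}$. The $j$th component of $\gamma_{\alpha'}\gamma_\alpha^{-1}$ is noncentral, and $W$ and $a_N$ preserve $E$. So \eqref{sep} and \eqref{fY} give $\|f_Y\|\ge e^{-CN}$. Put $F_t=\Ad(a_t)f_Y$. Its norm grows at an exponential rate between $\lambda_0$ and $1$, so $\|F_\tau\|=1$ for some $\tau=O(N)$. By Lemma~\ref{NC} and a union bound over the group, with probability $1-o(1)$ we have $|F_\tau(\omega)|\ge e^{-\lambda_0^2\eps N/2}$ for all $\alpha'$. This determines how small $\eps'$ must be.

Define $\omega_s\in W$ by $\omega_se^{sY}\in\sQ\omega$. Then $\omega_1=\Phi_{\alpha'}(\xi)$ and $\omega_s=\omega+O(e^{-\eps N})$. Differentiating, $\Delta_s=a_t\pi(\omega_s\omega^{-1})a_{-t}$ satisfies
\begin{equation}\label{ode}
\dot\Delta_s\Delta_s^{-1}=-F_t(\omega_s).
\end{equation}
Thus $a_\tau\Delta a_{-\tau}=\exp(-F_\tau(\omega))+O(e^{-\eps N})$. If $a_t\Delta a_{-t}$ is bounded, it follows that $t\le\tau+\lambda_0\eps N/2+O(1)$. Hence $\|F_t\|\ll e^{\lambda_0\eps N/2}$.

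For $Y'\in\mathfrak g_{\lambda'}$ with $\lambda'>0$, the derivative of $(f_Y)_{\lambda+\lambda'}$ along $Y'$ is $[Y',(f_Y)_\lambda]$. So modulo $\mathfrak z$ each component of $f_Y$ is bounded by the norms of components whose exponent is larger by at least $\lambda_0$. That is, $F_t$ is $O(e^{-\lambda_0t}\|F_t\|)$ modulo $\mathfrak z$. Projecting \eqref{ode} to $\bar W/Z$ gives \eqref{central}.

\emph{Step 4: a window.} Fix a large $m$. Take multiples $N$, $\ell\sim\lambda_0\eps N/4$ and $t_0=\eps N+O(m)$ of $m$, with $t_0\ge\eps N$. Take $T\in t_0+\ell\N$ with $T\asymp N$ and $T$ beyond the bound in \eqref{central}. By \eqref{central} and \eqref{hol}, the variables $\cG,[\xi]_T,[\bar w]_{N+T}$ determine $\alpha$ with probability $1-o(1)$. So \eqref{Halpha} and \eqref{indep} give $H([\bar w]_{N+T}\mid\cG,[\xi]_T)\gg N$. On the other hand $H([\bar w]_{N+t_0}\mid\cG,[\xi]_T)=O(m)$, since $\omega=\xi+O(e^{-\eps N})$. Hence some $t\in t_0+\ell\Z$ with $t_0\le t<T$ satisfies
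\begin{equation}\label{window}
H([\bar w]_{N+t+\ell}\mid\cF,[\xi]_T)\ge2\kappa\ell,\qquad\cF:=(\cG,[\xi]_t,[\bar w]_{N+t}).
\end{equation}
Here $\kappa>0$ does not depend on $m$.

Given $(y,\alpha)$, each of $[\xi]_t$ and $[w]_{N+t}$ determines the other up to $O(1)$ choices. So \eqref{indep} and Lemma~\ref{thin}(a) give
\begin{equation}\label{two}
I(\alpha;[\xi]_{t+\ell}\mid\cF)=o(N),\qquad I(\alpha;[\bar w]_{N+t+\ell}\mid\cF)=o(N).
\end{equation}

Let $\xi^\circ$ and $\bar w^\circ$ be the marked points of $[\xi]_t$ and $[\bar w]_{N+t}$. Given $\cF$, the bounded variable $b=a_{N+t}\bar w(\bar w^\circ)^{-1}a_{-N-t}$ is a fixed right translate of $a_t\pi(\Phi_\alpha(\xi))a_{-t}$. Denote this function by $b(\alpha,\xi)$. By \eqref{hol},
\[
b(\alpha,\xi)=a_t\pi(\xi(\xi^\circ)^{-1})a_{-t}\cdot b(\alpha,\xi^\circ)+O(e^{-\eps N}).
\]
Let $\zeta\in Z$ be the exponential of the orthogonal projection of $\log b(\alpha,\xi^\circ)$ to $\mathfrak z$. It depends only on $\cF$ and $\alpha$.

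Consider two samples with the same $\cF$, each with the true law. By \eqref{central} and the last display, $b(\alpha',\xi^\circ)=\zeta'\zeta^{-1}b(\alpha,\xi^\circ)+O(e^{-\ell})$ with probability $1-o(1)$. On that event,
\begin{equation}\label{swap}
[\xi']_{t+\ell}=[\xi]_{t+\ell}\quad\Longrightarrow\quad b'\in B_{\ell-O(1)}\zeta'\zeta^{-1}b.
\end{equation}
Apply this to two samples which are independent given $(\cF,[\xi]_T,[\zeta]_\ell)$. It shows that $[\bar w]_{N+t+\ell}$ has entropy $o(N)$ given these variables. By \eqref{window}, $H([\zeta]_\ell\mid\cF)\ge\kappa\ell$.

\emph{Step 5: resampling.} Form a Markov chain of $p$ samples with the same $\cF$, where $p$ comes from Lemma~\ref{sum}. Sample $i+1$ is drawn from the true law conditioned to share with sample $i$ the cell $[\xi]_{t+\ell}$ if $i$ is odd, and the cell $[\bar w]_{N+t+\ell}$ if $i$ is even. Each sample has the true law. Let $b_0$ be the rescaled marked point of $[\bar w]_{N+t+\ell}$ in the first sample. By \eqref{two} and \eqref{swap}, Lemma~\ref{sum} applies to the variable $b$ of the last sample and to the rescaled sets of Lemma~\ref{thin}(b). So $\PP(\bar w\notin\Pi_s)$ has average at least $\kappa'-o(1)$ over $s\in m\N\cap[N+t,N+t+\ell)$. This window is a proportion of $[0,N+T]$ bounded below independently of $m$. For large $m$ this contradicts Lemma~\ref{thin}(b).
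\end{proof}

\subsection{Two sources of regular measures}
Let $\nu$ be ergodic, and let $L$ be a subspace of a representation of $G$. We call $L$ \emph{sparse} if for every $\eps>0$ there are bounded sets $\Omega_T\subset G$, for large $T$, such that $\nu(\Omega_T\Gamma)\ge1-\eps$ and $\{g^{-1}L:g\in\Omega_T\}$ is covered by $e^{o(T)}$ balls of radius $e^{-T}$.

Fix an absolutely irreducible representation $\mathcal V$ with a vector $v_0$ spanning a $\sQ$-invariant line, such that every affine function of the entries of $w\in W$ is a linear function of $wv_0$. A high power of an ample line bundle on $G/\sQ$ provides one.

\begin{lemma}\label{sparse}
If $P=P(\nu)\ne W$, then the span $L$ of $Pv_0$ is a sparse proper subspace of $\mathcal V$, invariant under $P$ and $a_t$.
\end{lemma}

\begin{proof}
The group $P$ lies in the kernel of a nonzero homomorphism $W\to\R$, which is linear in the entries. So $L$ is proper. Invariance is clear.

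Take a $W$-sample, conditioned on $y=g_y\Gamma$ with $g_y$ in a large compact set. The subspace $L_y=(wg_y)^{-1}L$ depends only on $y$. Let $g_*$ be the point nearest to $g_y$ in a $1/T$-net. Define $\xi\in W$ by $wg_y\in\sQ\xi g_*$, and put $\Xi=(g_*,[\xi]_{3T/\lambda_0})$. As in \eqref{indep}, $I(y;\Xi)=o(T)$.

Let $y'$ be a copy of $y$, independent of $(y,w)$ given $\Xi$. Then $I(w;y'\mid y)\le I(\Xi;y')=o(T)$, and $(wg_y)^{-1}v_0$ lies within $O(e^{-3T})$ of $L_{y'}$. If $\dist(L_y,L_{y'})>e^{-T}$, a functional vanishing on $L_{y'}$ gives a polynomial $f$, determined by $(y,y')$, with $\|f\|_0\gg e^{-T}$ and $|f(w)|\ll e^{-3T}$. By Lemma~\ref{NC} and \eqref{KL}, this has probability $o(1)$. So the position of $L_y$ to precision $e^{-T}$ has entropy $o(T)$ given $\Xi$. Since $I(y;\Xi)=o(T)$, its unconditional entropy is also $o(T)$. This gives sparseness.
\end{proof}

Let $L$ be a nonzero proper subspace of a representation $\R^m$. For a matrix $J$, let $|J|_T$ be $\|J\|$ plus $e^T$ times the norm of the induced map $L\to\R^m/L$. Then $|JJ'|_T\ll|J|_T|J'|_T$. Given $M$ and $N$, put $N_i=M^iN$ and $T=N_{m^2+2}$. For $z=g\Gamma$, let $\cA_i(z)$ be the $\Q$-span of the endomorphisms $J$ of the lattice $g\Z^m$ with $|J|_T\le e^{N_i}$.

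\begin{lemma}\label{alg}
Suppose that $L$ is sparse and invariant under a graded $V$ with $h(\nu,V)>0$. There is $c>0$ such that, for large $M$ and then large $N$, the following hold on a bounded set of $z$ of measure at least $3/4$.
\begin{enumerate}
\item[(a)] For each $1\le i\le m^2+1$, the stabilizer of $z$ contains $e^{cN_i}$ elements $\gamma=bv$ with $b$ bounded, $v\in V$ and $|\gamma|_T\le e^{N_i}$.
\item[(b)] For some $1\le i\le m^2$, the space $\cA_i(z)=\cA_{i+1}(z)$ is an algebra of dimension less than $m^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a $V$-sample $z=wy$, and put $s=N_i/C$. With probability close to $1$, $a_sz=g\Gamma$ with $g\in\Omega_T$. There are only $e^{o(N)}$ balls in the definition of sparseness. So by \eqref{SMB}, with probability close to $1$, there are $e^{h(\nu,V)s/2}$ points $w'\in B_0$, in distinct cells of level $s$, such that $a_sw'y=g'\Gamma$ with $g'\in\Omega_T$ and $\dist(g^{-1}L,g'^{-1}L)\le2e^{-T}$. The elements $gg'^{-1}\cdot a_sw'w^{-1}a_{-s}$ stabilize $a_sz$, move $L$ by $O(e^{-T})$, and are repeated $O(1)$ times. Since $a_sz$ has law $\nu$, this gives (a).

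The determinant of $m^2$ matrices with $|J|_T\le e^{N_{m^2+1}}$ is $O(e^{m^2N_{m^2+1}-T})$, which is less than $1$. For endomorphisms of $g\Z^m$ it is an integer. So all the spaces $\cA_i(z)$, $i\le m^2+1$, have dimension less than $m^2$, and two consecutive ones coincide. That space is an algebra, because $\cA_i\cA_i\subset\cA_{i+1}$.
\end{proof}

\begin{proposition}\label{first}
Let $\mu_j$ be ergodic measures of positive entropy on the factors. Suppose that for each $j$ either $d_j$ is prime or $\delta(\mu_j)\le1$. Then the following measures are regular, for the flow and for its inverse:
\begin{enumerate}
\item[(a)] every ergodic joining of the $\mu_j$, if no weight is a permutation of another;
\item[(b)] almost every ergodic component of $\prod\mu_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P^-\subset W^-$ be the group of Lemma~\ref{NC} for the inverse flow. It suffices to prove that $P=W$ and $P^-=W^-$. Indeed, let $e_E$ be the Pl\"ucker vector of a top subspace $E$, and let $\gamma$ be noncentral. Then $\gamma g_j^{-1}e_E\wedge g_j^{-1}e_E$ is a nonzero polynomial in $g$ with integer coefficients. Since $W^-E$ is open in the Grassmannian, its supremum on a unit plaque of $W^-$ in a compact set is $\gg1$. Lemma~\ref{NC} and a union bound over the $e^{O(N)}$ matrices $\gamma$ give \eqref{sep} for large $q$. The inverse flow is symmetric. Leafwise measures of a product are products, so (b) follows from the case $k=1$ of (a).

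In (a), suppose that $P\ne W$ or $P^-\ne W^-$. Lemma~\ref{sparse} gives a sparse $L$ whose stabilizer is proper and contains $a_t$. By Lemma~\ref{Lie}, its identity component preserves a nonzero proper $E\subset\R^d$, where $d=d_j$. On compact sets, $g^{-1}L$ determines $g_j^{-1}E$ up to finitely many Lipschitz branches. So $E$ is sparse for $\mu=\mu_j$. We now work in this factor.

Both $P(\mu)$ and $P^-(\mu)$ preserve $E$. Otherwise, by Lemma~\ref{NC}, the $e^{o(T)}$ balls would have total probability $o(1)$. Since $E$ is $a_t$-invariant, either $e_0\in E$ or $E\subset e_0^\perp$. In the first case $P^-(\mu)$ misses $\operatorname{codim}E$ directions of the first column. In the second, $P(\mu)$ misses $\dim E$ directions of the first row. Each such direction has exponent above $1/2$ in absolute value. So if $\delta(\mu)\le1$, then $E$ is a hyperplane or a line.

Apply Lemma~\ref{alg} to $E$ and $P(\mu)$. Let $\cA=\cA_i(z)$ be the resulting algebra. It has exponentially many integral units of norm at most $e^{N_i}$. A number field of degree at most $d$ has only $O(N_i^d)$, so $\cA$ is not a field. We claim that $\cA$ is not simple. If $d$ is prime, every simple proper unital subalgebra of $M_d(\Q)$ is a field. Suppose instead that $E$ is a line and $\cA$ is simple. Then $1$ lies in the ideal generated by commutators. By Cramer's rule it is a combination, with coefficients $e^{O(N_i)}$, of products $J_1[J_2,J_3]J_4$ with $|J_l|_T\le e^{N_i}$. These products have norm $e^{O(N_i)-T}$ on $E$, a contradiction. The case of a hyperplane is dual.

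So $\cA$ determines a nonempty finite family of nonzero proper rational subspaces of $z$: the image of its radical if that is nonzero, and its isotypic components otherwise. They have covolume $e^{O(N_i)}$. Indeed, the radical is the kernel of the trace form. The components are the kernels of the irreducible factors of the characteristic polynomial of a separating central element, which can be chosen of height $e^{O(N_i)}$. The covolumes are also $\gg1$, as $z$ is bounded.

Some index $i$ occurs on a set of measure at least $1/(2d^2)$. Let $C_1$ be large. Some orbit visits this set at three of the times $lC_1N_i$, $0\le l\le6d^2$. Conjugation by $a_t$ changes $|\cdot|_T$ by a factor at most $e^{|t|}$. If $M$ is large in terms of $C_1$, the equality $\cA_i=\cA_{i+1}$ shows that the flow conjugates the three algebras to each other. So one rational subspace has covolume between $c$ and $e^{O(N_i)}$ at all three times. But $a_t$ has no zero exponent on $\bigwedge^l\R^d$ for $0<l<d$. Hence the covolume at one of the outer times is $\gg e^{cC_1N_i}$, a contradiction.
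\end{proof}

The second criterion has no restriction on dimensions or weights. Call probability measures $\rho$ on intervals $J$ \emph{uniformly friendly} if, with the same constants, they are doubling and satisfy $\rho(B(x,\eps r))\le C\eps^c\rho(B(x,r))$ for $x\in\supp\rho$, $r\le|J|$ and $\eps\le1$.

\begin{proposition}\label{second}
For each compact interval $I_0\subset I$ there is $\sigma>0$ with the following property. Let $T_i\to\infty$, and let $\rho_i$ be uniformly friendly measures on intervals $J_i\subset I_0$ with $e^{-\sigma T_i}\le|J_i|\to0$. Let $x$ have law $\rho_i$ conditioned on an event of probability bounded below, and let $t$ be uniform in $[T_i,2T_i]$. Then the laws of $a_tu_x\Gamma$ are tight. For any limit and any $\theta\in\Theta$, almost every ergodic component $\nu$ with $h(\nu,U_\theta)>0$ is regular.
\end{proposition}

\begin{proof}
Consider the following finite list of irreducible representations $\R^m$: the standard and adjoint representations of the factors, and the nontrivial constituents of the exterior powers of $\operatorname{End}\mathcal V$.

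For $v\in\bigwedge^l\R^m$, the coordinates of $u_xv$ lie in a fixed finite-dimensional space of analytic functions. On a compact neighbourhood of $I_0$ such functions have bounded order of vanishing and boundedly many intervals of monotonicity. So $\sup_J|f|\gg|J|^C\sup_{I_0}|f|$, and $\{x\in J:|f|<\eps\sup_J|f|\}$ consists of $O(1)$ intervals of length $O(\eps^c|J|)$. In particular they are uniformly good for the $\rho_i$.

If $0<l<m$, a nonzero decomposable integer vector $v$ is not $G$-fixed. So its distance from the fixed vectors is $\gg1$. Lemma~\ref{grow} then gives $\sup_{J_i}|a_tu_xv|\gg e^{ct}|J_i|^C$. For small $\sigma$ this tends to infinity, uniformly in $v$ and $t\ge T_i$. Theorem~\ref{QND} in the standard representations now gives tightness.

Let $\phi$ be a nonzero functional on $\R^m$. Let $D_s\in\SL_m(\R)$ contract $\ker\phi$ by $e^{-s}$ and expand its orthogonal complement. For fixed $s$ and large $i$, Theorem~\ref{QND} applies to $D_sa_tu_x$. So in the limit, $D_sg\Z^m$ has a nonzero vector shorter than $e^{-s/2}$ with probability $O(e^{-cs})$. By the Borel--Cantelli lemma, almost every $g\Gamma$ satisfies
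\begin{equation}\label{dioph}
|\phi(v)|\gg_g|v|^{-2m}\qquad(0\ne v\in g\Z^m).
\end{equation}
We need this only for finitely many $\phi$, so it holds for almost every component $\nu$. In the adjoint representation take $\phi$ vanishing on the stabilizer of $E$, and $v=g_j(d_j\gamma-\operatorname{tr}\gamma)g_j^{-1}$. This gives \eqref{sep}.

Suppose that $h(\nu,U_\theta)>0$ and $P(\nu)\ne W$. Then $U_\theta\subset P(\nu)$, so Lemmas~\ref{sparse} and \ref{alg} apply with $V=U_\theta$. Choose $z$ there with the constant in \eqref{dioph} bounded below. The algebra $\cA=\cA_i(z)=\cA_{i+1}(z)$ has a primitive Pl\"ucker vector $v$ of norm $e^{O(N_i)}$. It contains an element $\gamma=bu_\theta(s)$ of the stabilizer with $|s|\gg e^{cN_{i+1}}$, because only $O(S)$ such elements have $|s|\le S$. Conjugation by $\gamma$ fixes $v$ up to sign, so $|u_\theta(s)v|\ll|v|$.

Let $v'$ be the component of $v$ in a nontrivial constituent. It has bounded denominator. Let $r\ge1$ be maximal with $\theta^r\ne0$ on this constituent. Then $\theta^{r-1}(u_\theta(s)-1)=s\theta^r$, so $|\theta^rv'|\le e^{O(N_i)-cN_{i+1}}$. Take for $\phi$ a nonzero coordinate of $\theta^r$. For large $M$, \eqref{dioph} forces $v'=0$.

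Thus $G$ normalizes $\cA\otimes\R$. The elements of $G$ acting through this algebra form a normal subgroup. It contains $\gamma$, which is noncentral in every factor, so it is all of $G$. This contradicts the absolute irreducibility of $\mathcal V$.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{upper}
Suppose that no weight is a permutation of another. For each $j\le k$ let $\mathcal C_j$ be either $\{\mu_j\}$, with $\mu_j$ as in Theorem~\ref{main}(2), or, if $d_j$ is prime, the set of invariant probability measures on a compact set. Let $\mathbf E$ be the set of $x$ such that the empirical measures of $\varphi_j(x)$ for $\br_j$ approach $\mathcal C_j$ for all $j$. Then
\[
\dim_P\mathbf E\le\max\Big\{0,\,1-\sum_j\inf_{\mathcal C_j}\delta\Big\}.
\]
\end{proposition}

\begin{proof}
We may work in a compact interval without exceptional points. Let $\dim_P\mathbf E>s>0$. For each $i$, the set $\mathbf E$ is a countable union of sets of diameter below $1/i$, on each of which the empirical measures are within $1/i$ of $\mathcal C_j$ after a fixed time. One of them has upper box dimension above $s$. So it contains $e^{sT_i}$ points which are $e^{-T_i}$-separated, with $T_i$ as large as we wish. Pass to a subsequence along which these sets converge to a point $x_0$, and put $U=U_{\theta(x_0)}$.

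By \eqref{tangent} the corresponding sets of $u_x$ are $U$-flat. Lemma~\ref{VP} gives an invariant probability measure with marginals in $\mathcal C_j$ and entropy at least $s$ along $U$. Some ergodic component $\nu$ has the same two properties. Its marginals $\nu_j$ have positive entropy: by \eqref{SMB} a $U$-orbit has $e^{sT-o(T)}$ cells with typical points, and we may apply \eqref{count} to their projections. By Propositions~\ref{first}(a) and \ref{formula} and subadditivity of entropy,
\[
s\le h(\nu,U)=1-\delta(\nu)\le1-\sum_j\delta(\nu_j).\qedhere
\]
\end{proof}

\subsection{The Cantor set}\label{cantor}
Suppose that $\delta:=\sum_{j\le k}\delta(\mu_j)<1$. Almost every ergodic component $\mu$ of $\prod\mu_j$ is a joining with $\delta(\mu)=\delta$. Fix one as in Proposition~\ref{first}(b). Fix $0<\eps<1/2$ and a compact set $\Theta_0\subset\Theta$. In this subsection $o(T)$ refers to $T\to\infty$ and is uniform in $\theta\in\Theta_0$. Complete $\theta$ to an $\mathfrak{sl}_2$-triple with opposite element in $\mathfrak g_{-1}$. Let $H_\theta$ be the corresponding copy of $\SL_2(\R)$, and $U^-_\theta$ its lower unipotent group.

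Metrize probability measures by bounded Lipschitz functions. Let $Y_i$ be the closed set of $z$ whose empirical measure on $[0,T]$ is within $i\eta$ of $\mu$. Here $\eta=\eta(T)\ge T^{-1/2}$ tends to $0$ so slowly that $\mu(Y_{1/2})\to1$. A bounded number of moves by $B_{T-O(1)}$, or by elements of $\sQ$ of size $O(1/T)$, takes $Y_i$ into $Y_{i+1/2}$. By \eqref{count} and Proposition~\ref{formula},
\begin{equation}\label{vol}
\text{the cells of level $T$ meeting $Y_8$ have Haar measure at most }e^{-\delta T+o(T)}
\end{equation}
in any bounded piece of an orbit of $W$ or of $U_\theta$. The same holds for $a_TY_8$ and $U_\theta^-$. Uniformity in $\theta$ holds because pieces of $U_{\theta'}$ are $U_\theta$-flat as $\theta'\to\theta$. Conversely, \eqref{SMB} and thickening along $\sQ$ give $m_X(Y_1)\ge e^{-\delta T-o(T)}$.

Put $R=\eps T$ and
\[
S_i(z)=\{s\in[-i,i]:a_Ru_\theta(s)z\in Y_i\}.
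\]

\begin{lemma}\label{rare}
There is $p=e^{-\delta T-o(T)}$ such that $m_X\{z:|S_2(z)|<2p\}\le e^{-cR}$ for large $T$.
\end{lemma}

\begin{proof}
The function $|\{|s|\le1/2:u_\theta(s)z\in Y_1\}|$ has mean $m_X(Y_1)$, and by \eqref{vol} it is at most $e^{o(T)}m_X(Y_1)$. So it exceeds $m_X(Y_1)/2$ on a set $A$ of measure $e^{-o(T)}$. Let $f$ be the convolution of $1_A$ with a smooth probability density on the $1/T$-ball of $H_\theta$. For $g$ in this ball we have $u_\theta(s)g=qu_\theta(s')$, where $q\in\sQ$ has size $O(1/T)$ and $s\mapsto s'$ is $C^1$-close to the identity. So $f(z)>0$ implies $|\{|s|\le1:u_\theta(s)z\in Y_2\}|\ge m_X(Y_1)/4$.

Each factor of $X$ has a spectral gap, and $H_\theta$ projects nontrivially to each. So matrix coefficients of $H_\theta$-smooth functions of mean zero decay polynomially along $H_\theta$; see \cite[\S2.4]{KM}. Hence $\int_0^1f(a_Ru_\theta(s)z)\,ds$ has variance $O(T^Ce^{-cR})$ about its mean $m_X(A)$. Where it exceeds $m_X(A)/2$, we have $|S_2(z)|\gg m_X(A)m_X(Y_1)$. Chebyshev's inequality finishes the proof.
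\end{proof}

Let $\mathsf F$ be the closure of $\{z:|S_4(z)|<p\}$. By the commutation relation just used,
\begin{equation}\label{robust}
|S_2(u^-z)|<2p\quad\text{if }\dist(z,\mathsf F)\le e^{-3T}\text{ and }u^-\in U_\theta^-\text{ has size at most }1/T.
\end{equation}

Let $C_1$ be a large constant independent of $\eps$. Put $K=\lceil C_1/\eps\rceil$, $t_l=C_1T+l(R+T)$ and $L=t_K+C_1T$. For $0\le l\le K$, let $A_l$ be the closed set of $z$ such that
\[
a_{t_i+R}z\in Y_7\ \text{ for }0\le i<l,\qquad\text{and}\qquad a_{t_l}z\in\mathsf F\ \text{ if }l<K.
\]
For a small $\kappa>0$, let $\psi(z)$ be the largest of the numbers $l\delta T+\kappa T1_{l<K}$ with $z\in A_l$, or $0$ if there is none. The function $\psi$ is upper semicontinuous, and $0\le\psi\le L$. Entropies of an $a_L$-invariant measure are understood as those of its average along the flow.

\begin{lemma}\label{pressure}
There is $\kappa>0$, independent of $T$, such that every $a_L$-invariant ergodic probability measure $\nu$ satisfies $\int\psi\,d\nu\le L\delta(\nu)+o(T)$.
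\end{lemma}

\begin{proof}
Let $B\subset W$ be a large fixed ball. For $v\in\bigwedge^i\R^{d_j}$ with $0<i<d_j$, we have $\sup_B|a_twv|\gg e^{ct}|v|$. Apply Theorem~\ref{QND} with $\sigma\asymp\min\{1,e^{ct}/\hgt(z)\}$. For a small $\alpha>0$, it shows that $F=1+(e^{-T}\hgt)^\alpha$ satisfies
\begin{equation}\label{marg}
\int_BF(a_twz)^2\,dw\ll1+e^{-ct}F(z)^2.
\end{equation}
We claim that for all $z$ and $l$, the set $A_l^+=\{w\in B:wz\in B_{L-C}A_l\}$ satisfies
\begin{equation}\label{onestep}
\int_{A_l^+}F(a_Lwz)\,dw\le\exp(-l\delta T-\kappa T1_{l<K}+o(T))\,F(z).
\end{equation}

For $l\ge1$, apply \eqref{vol} $l$ times. Points of $Y_8$ and $a_TY_8$ have height $e^{o(T)}$, since their orbit segments contain no long excursion. So \eqref{marg}, applied from time $t_l$, gives
\begin{equation}\label{square}
\int_{A_l^+}F(a_Lwz)^2\,dw\le e^{-l\delta T+o(T)}.
\end{equation}
This proves \eqref{onestep} if $l=K$, or if $l\ge1$ and $\hgt(z)>e^{2T}$. If $l=0$ and $\hgt(z)>e^{2T}$, use \eqref{marg} directly.

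Now let $l<K$ and $\hgt(z)\le e^{2T}$. Then \eqref{square} holds for $l=0$ as well. By Cauchy--Schwarz it suffices to show that $|A_l^+|\le e^{-l\delta T-2\kappa T+o(T)}$. The $w$ with $\hgt(a_{t_0}wz)>e^T$ occur only for $l=0$, and by Theorem~\ref{QND} they have measure $O(e^{-cT})$.

Cover $\{\hgt\le e^T\}$, with bounded overlap, by boxes of size $e^{-CT}$ which are products along $\sQ$ and $W$. If $C_1$ is large, Theorem~\ref{EEP} shows that the plaques of $a_{t_0}Bz$ give each box a mass at most a constant times its Haar measure. So the rest of $A_l^+$ has measure $\ll m_X(A'\cap\mathsf F')$. Here $\mathsf F'$ is the $e^{-3T}$-neighbourhood of $\mathsf F$, and
\[
A'=\{z':a_{t_i+R-t_l}z'\in Y_8\text{ for }0\le i<l\}.
\]
By \eqref{vol}, $A'$ meets each unit piece of a $U_\theta^-$-orbit in length at most $e^{-l\delta T+o(T)}$. Average over $u^-$ of size at most $1/T$, and use \eqref{robust} and Lemma~\ref{rare}. This gives $m_X(A'\cap\mathsf F')\le Te^{-cR}e^{-l\delta T+o(T)}$, which proves \eqref{onestep}.

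Consequently, summing over the cells $\mathsf c$ of level $L$ in a bounded set, with marked points $w_{\mathsf c}$,
\[
\sum_{\mathsf c}\exp\big(\max_{\mathsf cz}\psi\big)F(a_Lw_{\mathsf c}z)\le e^{\chi(W)L+o(T)}F(z).
\]
Iterate this $N$ times. At most $\exp N(\chi(W)L-\Psi+o(T))$ cells of level $NL$ contain a point whose Birkhoff average of $\psi$ over $N$ steps of $a_L$ is at least $\Psi$. Let $N\to\infty$ and compare with \eqref{SMB} and the ergodic theorem.
\end{proof}

We now describe the random construction. An \emph{interval of level $t$} is an interval $[x-10e^{-t},x+10e^{-t}]$. A \emph{step} of length $\tau$ with a set $S\subset[-6,6]$ goes as follows. Take a maximal $100e^{-\tau}$-separated subset of $S$, and form the intervals of level $t+\tau$ centred at the corresponding points $x+se^{-t}$. Discard at most one of them, by any rule. Choose one of the others uniformly at random. The step is \emph{free} if $S=[-1,1]$.

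A \emph{cycle} has length $L$ and begins with a free step of length $C_1T$. It then makes up to $K$ attempts. An attempt at an interval of level $t$ and centre $x$ examines $S=S_6(a_tu_x\Gamma)$, formed with $\theta=\theta(x)$. If $|S|\ge p$, the attempt succeeds and we make a step of length $R+T$ with $S$. Otherwise the cycle \emph{fails} and makes no further attempt. In either case the cycle ends with one free step filling the remaining time. Any given run of a cycle with $l$ successes has conditional probability at most
\begin{equation}\label{prob}
\exp(-L+l\delta T+o(T)).
\end{equation}
The \emph{$i$th window} is the range of levels $[2^i,2^{i+1}]$. We fill it with cycles, lengthening the last free step by less than $L$. Let $\cB_i$ be the event that more than a proportion $\eps$ of these cycles fail.

\begin{proposition}\label{fail}
Let $T$ be large enough. There is $b\in\N$ with the following property. Consider processes in a compact interval $I_0$ which fill the $i$th window as above, with $\theta(x)\in\Theta_0$ there. Suppose that their earlier steps have bounded length and offer at least two choices. Then, uniformly in the process and in its intervals $J$ of level $2^{i-b}$,
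\[
\PP(\cB_i\mid J)\to0\qquad(i\to\infty).
\]
\end{proposition}

\begin{proof}
Take $2^{-b}\le\sigma$, with $\sigma$ from Proposition~\ref{second}. Suppose that $\PP(\cB_i\mid J)$ is bounded below along a sequence. Continue each process forever with the same cycles, to obtain a random point $x$. Its laws given $J$ are uniformly friendly, because steps have bounded length and choose uniformly among at least two well separated intervals. Condition on $J$ and $\cB_i$. We may assume that the intervals $J$ converge to a point $x_0$. Put $U=U_{\theta(x_0)}$, and form $\psi$ with $\theta(x_0)$.

By Proposition~\ref{second} we may assume that the laws of $a_tu_x\Gamma$, averaged over the starting levels $t$ of the cycles in the window, converge to an $a_L$-invariant probability measure $\nu$. We may also assume that the mean number of successes per cycle converges, say to $\bar l$.

For large $i$, a cycle with $l$ successes has $a_tu_x\Gamma\in A_l$. For the successes this follows from \eqref{tangent}. After a failure at level $t'$, the point $x$ lies within $2e^{-t'}$ of the centre that was tested. So \eqref{tangent} gives $|S_4(a_{t'}u_x\Gamma)|<p$. By upper semicontinuity,
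\begin{equation}\label{low}
\int\psi\,d\nu\ge\bar l\delta T+\eps\kappa T.
\end{equation}

Conditioning on $\cB_i$ has bounded relative entropy. So \eqref{prob} and Lemma~\ref{VP}, with $\iota$ the interval of level $2^i$, give
\[
Lh(\nu,U)\ge L-\bar l\delta T-o(T).
\]
Let $\nu'$ be a typical ergodic component of $\nu$. If $h(\nu',U)>0$, then $\delta(\nu')=1-h(\nu',U)$ by Propositions~\ref{second} and \ref{formula}. Lemma~\ref{pressure} then gives
\[
\int\psi\,d\nu'\le L(1-h(\nu',U))+o(T).
\]
This also holds if $h(\nu',U)=0$, since $\psi\le L$. Integrating, $\int\psi\,d\nu\le\bar l\delta T+o(T)$. The error term does not depend on the sequence, so for large $T$ this contradicts \eqref{low}.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (2) follows from part (1) and Proposition~\ref{upper}, applied to the first $k$ pairs for each $k$. For part (1) we may assume that $\delta_\infty:=\sum_j\delta(\mu_j)<1$.

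\emph{Stage $k$} denotes the construction of \S\ref{cantor} for the first $k$ pairs (all of them, if there are fewer), with $\eps=1/(k+2)$. We take its parameter $T$ so large that $\eta\le\eps$ and that each step of length $\tau$ offers at least $\max\{2,e^{(1-\delta_\infty-\eps)\tau}\}$ choices. The $i$th window will be filled at a stage $k(i)$, where $k(i)\to\infty$ slowly.

Choose a compact interval $I_0$ without exceptional points for the first pair. This fixes stage $1$. Start from an interval of level $2^{i_0}$ inside $I_0$, with $i_0$ large. List the exceptional points of all the pairs as $x_{i_0},x_{i_0+1},\dots$. In the first step of the $i$th window, discard the interval nearest to $x_i$. All later intervals are then at distance at least $e^{-2^{i+1}}$ from $x_i$. So for each $k$ there is a compact set $\Theta_0$ which serves stage $k$ in all late windows, whatever the function $k(i)$.

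Let $b(i)$ be the number given by Proposition~\ref{fail} for stage $k(i)$. Ignore finitely many windows, by replacing their events $\cB_i$ with $\emptyset$. If $k(i)$ grows slowly enough, then cycles in the $i$th window have length $o(2^i)$, and in the remaining windows $i-b(i)\ge i_0$ and
\[
\PP(\cB_i\mid J)<2^{-(b(i)+1)(b(i)+4)}\quad\text{for all }J\text{ of level }2^{i-b(i)}.
\]

We avoid all the $\cB_i$ by a local lemma argument, in the spirit of \cite{PS}. Call an interval $J$ of level $2^i$ \emph{safe} if
\[
\PP(\cB_{i+l-1}\mid J)<2^{-l(l+3)}\quad\text{whenever }0\le l\le b(i+l-1)+1.
\]
The condition with $l=b(i+l-1)+1$ always holds, and so the initial interval is safe. Let $J$ be safe. By Markov's inequality, its descendant of level $2^{i+1}$ violates the $l$th condition with probability at most $2^{-2l-4}$. So that descendant is safe with probability at least $1/2$.

Condition the process, window by window, to reach safe intervals. This gives a measure $\rho$ on a Cantor set. The condition with $l=0$ shows that no $\cB_i$ occurs on this set. Hence, for each of its points, all but a proportion $O(1/k(i))$ of the $i$th window consists of orbit segments whose empirical measures are within $O(1/k(i))$ of a joining of the $\mu_j$, $j\le k(i)$. So the Cantor set lies in $\mathbf G$.

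An interval of level $t\in[2^i,2^{i+1}]$ has $\rho$-mass at most $2^{i+1}e^{-(1-\delta_\infty-o(1))t}$. The intervals of each level are disjoint, and consecutive levels differ by $o(t)$. The mass distribution principle gives $\dim_H\mathbf G\ge1-\delta_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{win}]
Use a single stage, involving all the pairs and a small $\eps$, in every window. Regard the chosen intervals as Bob's moves in the absolute game with parameter $e^{-2L}$. Steps have length at most $2L$, so the radii are legal. The interval deleted by Alice's winning strategy meets at most one of the intervals offered in a step, and we discard that one. The Cantor set above then lies in $S$ and has dimension at least $1-\sum_j\delta(\mu_j)-\eps$. The empirical measures of its points are eventually within $O(\eps)$ of the $\mu_j$. Let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
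The dual of $a_\br(t)u(\bx)\Z^{n+1}$ consists of the vectors $(q/Q,(Q^{r_i}(p_i-qx_i))_i)$. So the system defining $\Bad_{\rm av}^c(\br)$ is insoluble exactly when the lattice lies in $K_{c'}$. We have $K_c=\bigcap_{c'<c}K_{c'}$, and each $K_{c'}$ is a neighbourhood of the largest invariant subset of $K_c$. Hence $\bx\in\Bad_{\rm av}^c(\br)$ if and only if its empirical measures approach the set of invariant probability measures on $K_c$. The upper bound now follows from Proposition~\ref{upper}. For the lower bound, apply Theorem~\ref{main}(1) to ergodic measures on $K_{c_j}$ with deficits at most $\delta_{\br_j}(c_j)+2^{-j}\eps$, and let $\eps\to0$.
\end{proof}

\section{Final Remark}\label{final}

Two questions are left open. When two weights are permutations of each other, their flows are conjugate, and the graph of the conjugacy carries joinings for which the formula of Proposition~\ref{formula} fails. Proposition~\ref{second} excludes these joinings for our Cantor sets, but not for arbitrary subsets of the curve.

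\begin{problem}
Does Theorem~\ref{main}(2) hold for all pairwise independent pairs, in particular for the weights $(1/3,2/3)$ and $(2/3,1/3)$ on one curve?
\end{problem}

Our construction also needs its free steps, during which the orbit may leave $K_c$. For this reason the lower bound in Corollary~\ref{cor} allows a set of scales of density zero.

\begin{problem}
For a pair $(\varphi,\br)$ and $c'<c$, is $\dim_H\varphi^{-1}(\Bad^{c'}(\br))\ge1-\delta_\br(c)$?
\end{problem}

\end{document}
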